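\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\title{Asymptotics for partitions with distinct multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n)$ be the number of partitions of $n$ in which the nonzero multiplicities are pairwise different. The study of $f(n)$ is the sixth of Wilf's unsolved problems, and earlier results describe only the leading terms of $\log f(n)$. We prove an asymptotic formula for $f(n)$ itself, with a power-saving relative error. Its exponent is the minimum of an explicit convex function, and its prefactor contains a Fredholm determinant. We also express $n^{-1/3}\log f(n)$ through a generalized Lambert function, with an error smaller than every power of $1/\log n$. In particular, $f(n)^{1/m}\sim \sqrt{\pi}\,m/(e\sqrt{\log m})$, where $m=(6n)^{1/3}$. As applications, we prove a central limit theorem for the number of distinct parts, and show that $f(n)$ is eventually increasing and log-concave.
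\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A partition is called a \emph{Wilf partition} if no two of its distinct parts occur the same number of times. For example, $4$, $2+2$, $2+1+1$ and $1+1+1+1$ are Wilf partitions, and $3+1$ is not. Let $f(n)$ be the number of Wilf partitions of $n$ (sequence A098859 in the OEIS). The sixth of Wilf's unsolved problems \cite{Wilf} asks for theorems about $f(n)$, and Zeilberger \cite{Zeilberger} raised the question of its growth. Throughout the paper we put
\[
m:=(6n)^{1/3}.
\]
Fill, Janson and Ward \cite{FJW}, and independently Kane and Rhoades \cite{KR}, proved that
\begin{equation}\label{eq:FJW}
\log f(n)\sim m\log m,\qquad n\to\infty.
\end{equation}
The unpublished manuscript \cite{KR}, which we quote from memory, also obtains the next term $-\frac12 m\log\log m$. Wagner \cite{Wagner} proved the analogue of \eqref{eq:FJW} for the Wilf partitions that are fixed when parts and multiplicities are interchanged. To our knowledge, the coefficient of $m$ in $\log f(n)$ was not known, and no analogue of the Hardy--Ramanujan formula was available.

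For generating functions that are Euler products, such formulas come from the saddle-point method. Building on Debruyne and Tenenbaum \cite{DT}, Onggarbay and Yeliussizov \cite{OY} treated products whose logarithm at $q=e^{-\rho}$ is dominated by $\rho^{-\alpha}$ times a polynomial in $\log\rho^{-1}$. Their idea is to keep the exponent and the saddle point exact, and to use the dominant term only to control the derivatives. The saddle point of the dominant term is then a generalized Lambert function of $n$.

\subsection{Synopsis of main results}
We carry this idea over to Wilf partitions, where no product formula is available. We show that the generating function equals $e^{\Psi(\rho)}$ times a determinantal factor, up to a relative error $O(\rho^{1/10})$. Here $\Psi$ is the value of a convex minimization problem, and its dominant term is $\rho^{-1/2}$ times a cubic polynomial in the \emph{square root} of a logarithm. This leads to an asymptotic formula for $f(n)$ and to an explicit formula for $\log f(n)$ (Theorem~\ref{thm:main}).

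\subsection{Wilf partitions and the scaling equations}
A \emph{matching} is a finite set $M\subset\N^2$ in which no two pairs have the same first coordinate or the same second coordinate. Put $N(M):=\sum_{(i,j)\in M}ij$. If we read $(i,j)\in M$ as ``the part $i$ has multiplicity $j$'', then $f(n)$ counts the matchings with $N(M)=n$, and $|M|$ is the number of distinct parts.

For $\rho>0$ define
\begin{equation}\label{eq:Psi-intro}
\Psi(\rho):=\min_{x\in(0,1]^{\N}}\Big\{\sum_{i,j\ge1}e^{-\rho ij}x_ix_j+2\sum_{i\ge1}(x_i-1-\log x_i)\Big\}.
\end{equation}
The expression in braces is convex in the variables $\rho$ and $\log x_i$. By Lemma~\ref{lem:scaling}, the minimum is attained at the unique positive solution of the \emph{scaling equations}
\[
x_i\Big(1+\sum_{j\ge1}e^{-\rho ij}x_j\Big)=1,\qquad i\ge1.
\]
With this solution, let $P_\rho:=(e^{-\rho ij}x_ix_j)_{i,j\ge1}$. This is a trace class operator on $\ell^2(\N)$.

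\subsection{The asymptotic formulas}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $\rho=\rho_n$ be the minimum point of $n\rho+\Psi(\rho)$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
f(n)=\frac{e^{n\rho+\Psi(\rho)}}{\sqrt{2\pi\,\Psi''(\rho)\det(I-P_\rho^2)}}\,\big(1+O(n^{-1/17})\big).
\end{equation}
Here $\rho\sim 2m^{-2}\log m$ and $\Psi''(\rho)\sim m^5/(8\log m)$.
\item[(ii)] The limit
\[
\kappa:=\lim_{\rho\to0^+}\Big\{\sqrt\rho\,\Psi(\rho)-\frac13\Big(\log\frac{2\pi}{e^2\rho}\Big)^{3/2}\Big\}
\]
exists and is finite. Let $w=w_n$ be the largest real solution of
\begin{equation}\label{eq:Lambert}
e^{3w^2/2}\,(w^3+3w+3\kappa)=\frac{6(2\pi)^{3/2}}{e^3}\,n.
\end{equation}
Then there is $c>0$ such that
\begin{equation}\label{eq:explicit}
\frac{\log f(n)}{(6n)^{1/3}}=\frac{w^3+w+3\kappa}{2\,(w^3+3w+3\kappa)^{1/3}}+O\big(e^{-c\sqrt{\log n}}\big).
\end{equation}
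\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) determines the expansion of $m^{-1}\log f(n)$ to every order in $1/\log n$, in terms of the single constant $\kappa$. The first three terms do not involve $\kappa$, and they give (Corollary~\ref{cor:log})
\[
f(n)=\Big(\Big(\frac{\sqrt\pi}{e}+o(1)\Big)\frac{m}{\sqrt{\log m}}\Big)^{m}.
\]
\end{remark}

\subsection{Applications}
In Section~\ref{sec:applications} we show that the number of distinct parts of a uniformly random Wilf partition of $n$ is asymptotically normal. Its mean is $m-(1+o(1))m/(2\log m)$, and its variance is asymptotic to $m/(2\log^2m)$. We also show that $f(n+1)>f(n)$ and $f(n)^2>f(n-1)f(n+1)$ for all large $n$.

\subsection{Plan of the proof}
Section~\ref{sec:results} states the results with an extra weight on the number of distinct parts. In Section~\ref{sec:gf} we show that $P_\rho$ is concentrated near an antidiagonal and has a spectral gap $\gg1/\log\rho^{-1}$. A Gaussian integral then gives the generating function in a complex neighbourhood of $\rho$. In Section~\ref{sec:contributions} we find the dominant term of $\Psi$, by comparing the middle of $P_\rho$ with a Gaussian kernel. We then bound the minor arcs by exchanging multiplicities, and evaluate the major arc. The explicit formulas are deduced in Section~\ref{sec:proofs}.

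\subsection{Overview of the asymptotic formulas}
The following heuristic explains the first three terms; it is not used in the proofs. Match $\{1,\dots,k\}$ with itself so that $i+j-k$ is roughly normal with variance $\sigma^2$. There are about $(\sigma\sqrt{2\pi/e})^k$ such matchings, and they have $N(M)\approx k^3/6+k\sigma^2/2$. So $N(M)=n$ requires $k\approx m-\sigma^2/m$. The count is largest for $\sigma^2\approx m^2/(2\log m)$, where its logarithm is about $m(\log m-\frac12\log\log m+\frac12\log\pi-1)$. The constant $\kappa$ comes from the two ends of the antidiagonal, where some parts and multiplicities are left unused.

\subsection{Comparison with previous works}
The results of \cite{FJW,KR} determine $f(n)$ up to a factor that is at least exponential in $n^{1/3}$, while \eqref{eq:main} determines it up to a factor $1+o(1)$.

From \cite{DT,OY} we take the general scheme and the major arc $|t|\le\rho^{\chi}$ with $1+\alpha/3<\chi<1+\alpha/2$. In our case $\alpha=1/2$, and we take $\chi=6/5$. The passage to the saddle point of the dominant term follows \cite{OY}. In the notation of that paper, our generating function behaves as if it had a pole of order $k=5/2$, and formally putting $\alpha=1/2$, $k=5/2$, $C=1/4$ in \cite[Corollary~2.4]{OY} gives \eqref{eq:FJW}. The theorems of \cite{DT,OY} do not apply here, since their Mellin integral and their minor arc bound both use the Euler product.

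Our replacements for these two steps use several known ideas. The scaling equations are a variant of Sinkhorn's matrix scaling \cite{Sinkhorn}. The determinantal correction to this scaling is due, for permanents, to McCullagh \cite{McCullagh}; see \cite{Li,OS} for recent results and \cite{BH} for a related principle. We need a version for partial matchings with complex weights and a shrinking spectral gap. We prove it with Wick's formula, which was used to bound permanents in terms of the spectrum in \cite{HNW}. The weighted energy estimate in Proposition~\ref{prop:K} is modelled on proofs of Saint-Venant's principle \cite{Toupin}. Conditioning on disjoint transpositions, as in Lemma~\ref{lem:minor}, is a standard device for permutation statistics.

\subsection{Notation}
We write $\N=\{1,2,\dots\}$, $y_+=\max(y,0)$ and $\ii=\sqrt{-1}$. The constants implied by $O$, $\ll$ and $\asymp$ are absolute. The letter $c$ denotes a positive absolute constant, which may change from line to line. For a matrix, $\|\cdot\|$ is the operator norm on $\ell^2$, $\|\cdot\|_\infty$ is the operator norm on $\ell^\infty$, and $\|\cdot\|_{\rm tr}$ is the trace norm. In all estimates, $\rho>0$ is sufficiently small and $s\in[-1,1]$, and
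\[
\delta:=\sqrt\rho,\qquad L:=\Big(\log\frac{2\pi}{\rho}+2s-2\Big)^{1/2},\qquad\text{so that}\quad \frac{e^s}{\delta}=\frac{e^{1+L^2/2}}{\sqrt{2\pi}}.
\]

\section{The saddle-point formula and further results}\label{sec:results}

\subsection{The saddle-point formula}
For $\Re\tau>0$ let
\[
F(\tau,s):=\sum_Me^{s|M|-\tau N(M)}=\sum_{n\ge0}f_s(n)e^{-n\tau},
\]
where $M$ runs over all matchings. Thus $f=f_0$. Define $\Psi(\rho,s)$ by \eqref{eq:Psi-intro} with $e^{s-\rho ij}$ in place of $e^{-\rho ij}$. The scaling equations become
\begin{equation}\label{eq:scaling}
x_i+\sum_{j\ge1}p_{ij}=1,\qquad p_{ij}:=e^{s-\rho ij}x_ix_j.
\end{equation}
We put $P:=(p_{ij})$ and $D(\rho,s):=-\frac12\log\det(I-P^2)$. Subscripts $\rho$ and $s$ on $\Psi$ denote partial derivatives.

\begin{theorem}\label{thm:saddle}
Let $\rho$ be the minimum point of $n\rho+\Psi(\rho,s)$. Then, as $n\to\infty$, uniformly for $|s|\le1$,
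\[
f_s(n)=\frac{\exp\{n\rho+\Psi(\rho,s)+D(\rho,s)\}}{\sqrt{2\pi\Psi_{\rho\rho}(\rho,s)}}\big(1+O(\rho^{1/11})\big).
\]
\end{theorem}

\subsection{The dominant term}

\begin{theorem}\label{thm:dominant}
There is a real constant $\kappa$ such that the function $\Psi^*(\rho,s):=\delta^{-1}(L^3/3+\kappa)$ satisfies
\[
\rho^a\,\partial_\rho^a\partial_s^b(\Psi-\Psi^*)\ll\delta^{-1}e^{-cL},\qquad a+b\le2.
\]
\end{theorem}

\subsection{Logarithmic asymptotics}

\begin{corollary}\label{cor:log}
As $n\to\infty$,
\[
\log f(n)=m\Big\{\log m-\frac12\log\log m+\frac12\log\pi-1+\frac{\kappa}{\sqrt{2\log m}}+O\Big(\frac{\log\log m}{\log m}\Big)\Big\}.
\]
\end{corollary}

\section{Analysis of the generating function}\label{sec:gf}

The goal of this section is Proposition~\ref{prop:gf}, which takes the place of the Mellin inversion formula.

\begin{lemma}\label{lem:scaling}
For all $\rho>0$ and $s\in\R$, the minimum defining $\Psi(\rho,s)$ is attained at a unique point, which is the unique positive solution of \eqref{eq:scaling}. The function $\Psi$ is strictly convex in $\rho$, and
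\begin{equation}\label{eq:Psi-value}
\Psi(\rho,s)=-\sum_{i,j}p_{ij}-2\sum_i\log x_i.
\end{equation}
\end{lemma}

\begin{proof}
The function to be minimized is a sum of non-negative terms. It is lower semicontinuous on the compact space $[0,1]^\N$ and finite at $x=(1,1,\dots)$. So it has a minimum point, and all coordinates of this point are positive. Where it is finite, the function is strictly convex in $(\rho,\log x_1,\log x_2,\dots)$. This gives uniqueness and the strict convexity of $\Psi$.

The derivative in $\log x_i$ is $2(x_i+\sum_jp_{ij}-1)$. It is positive at $x_i=1$, so it vanishes at the minimum. This gives \eqref{eq:scaling}, and \eqref{eq:Psi-value} follows. Conversely, let $x$ be a positive solution of \eqref{eq:scaling}, and let $x'$ be a point where the function is finite. Then $\log x_i$ and $\log x_i'$ are bounded and $\sum p_{ij}<\infty$. We may therefore add the tangent inequalities at $x$ of the individual convex terms, and this shows that the value at $x'$ is at least the value at $x$.
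\end{proof}

\subsection{The size of the entries of $P$}
We call $\delta\N$ the \emph{grid}, and write $u=i\delta$, $v=j\delta$. For real $u>0$ put
\[
\Lambda(u):=\log\Big(1+e^s\sum_{j\ge1}x_je^{-uj\delta}\Big),\qquad\text{so that}\quad x_i=e^{-\Lambda(i\delta)}.
\]
The function $\Lambda$ is convex and decreases to $0$, and $e^{\Lambda(\delta)}\ll1/\rho$. Hence $\Lambda(u)\ll L^2$ for $u\ge\delta$, and $\Lambda'(u)\ll L^2$ for $u\ge1$. For grid points $u,v$ let
\begin{equation}\label{eq:p}
p(u,v):=\frac{p_{ij}}\delta=\frac1{\sqrt{2\pi}}\exp\Big(1+\frac{L^2}2-\Lambda(u)-\Lambda(v)-uv\Big).
\end{equation}
Let $\nu$ give mass $\delta$ to each grid point, and let $\mu$ be the symmetric measure with density $p$ with respect to $\nu\otimes\nu$. Both marginals of $\mu$ equal $(1-e^{-\Lambda})\nu$. We put
\[
K:=\mu(\R^2)=\delta\sum_i(1-x_i),\qquad H(U):=\mu\{u\le U\},\qquad \varepsilon(y):=e^{-\min(y,K-y)}.
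\]
Note that $H(U)\le U$ for $U\ge0$.

At grid points we have $-\Lambda'(v)=\int u\,p(u,v)\,d\nu(u)$. Since $-\Lambda'$ is decreasing, a comparison of its sum with its integral gives, for every grid point $V$,
\begin{equation}\label{eq:moment}
0\le\Lambda(V)-\int_{v>V}u\,d\mu\le\delta|\Lambda'(V)|.
\end{equation}

\begin{lemma}\label{lem:first}
\begin{enumerate}
\item[(i)] On the grid, $\Lambda(u)\ge\frac12(K-u)_+^2$.
\item[(ii)] For $0\le U\le K$ we have $0\le U-H(U)\le2\delta+\int_{K-U}^\infty e^{-y^2/2}dy<1.3$.
\item[(iii)] We have $e^{-\Lambda(u)}\ll\delta ue^{(K+4)u}$, $\ p(u,v)\ll ue^{-u(v-K-4)}$ and $K\asymp L$.
\item[(iv)] If $V\in[1,K-1]$ is a grid point and $U=K-V$, then
\[
X(V):=\int(u-U)(\one_{v>V}-\one_{u\le U})\,d\mu=\Lambda(V)-\frac{U^2}2+O(L\varepsilon(V)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $\mu$ to $\{v>V\}$ has mass at least $K-V$, and it gives mass at most $y$ to $\{u\le y\}$. So the integral in \eqref{eq:moment} is at least $\int_0^\infty(K-V-y)_+dy$, which proves (i). Part (ii) follows from (i) and $U-H(U)\le\delta+\int_{u\le U}e^{-\Lambda}d\nu$.

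By (ii), $\mu\{K<u\le K+3\}<1.3$. As $x_j$ is increasing, it follows that $x_j\ge\frac12$ for $j\delta>K+3$. Keeping only these $j$ in the definition of $\Lambda$ gives the first bound in (iii), and the second follows from it. At a grid point $u\in(K+3,K+4]$ the first bound gives $1\ll\delta(K+4)e^{(K+4)^2}$, so $K\gg L$. Part (i) at $u=\delta$ gives $K\ll L$.

Finally,
\[
X(V)=\int_{v>V}u\,d\mu-U\big(K-H(V)\big)+\int_0^UH(y)\,dy.
\]
So (iv) follows from \eqref{eq:moment}, (ii) and $\delta L^2\ll e^{-K/2}\le\varepsilon(V)$.
\end{proof}

From now on we write $r:=u+v-K$. We shall use the identity
\begin{equation}\label{eq:square}
\tfrac12(K-u)^2+\tfrac12(K-v)^2+uv=\tfrac12r^2+\tfrac12K^2.
\end{equation}

\begin{lemma}\label{lem:gauss}
For all grid points $u,v$ we have $p(u,v)\ll1$, and more precisely
\[
p(u,v)\ll\begin{cases}e^{-r^2/2},&u,v\le K+5,\\ e^{-u^2/2-u(v-K)},&u\le K\le v,\\ e^{K^2/2-uv},&u,v\ge K.\end{cases}
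\]
\end{lemma}

\begin{proof}
By \eqref{eq:p}, \eqref{eq:square} and Lemma~\ref{lem:first}(i), these bounds hold with an extra factor $e^{(L^2-K^2)/2}$. We show that this factor is bounded.

Put $\mu_-(U,V):=\mu\{u\le U,\,v\le V\}$ and $\mu_+(U,V):=\mu\{u>U,\,v>V\}$. Then
\begin{equation}\label{eq:balance}
\mu_+(U,V)-\mu_-(U,V)=K-H(U)-H(V).
\end{equation}
We have $p(u,v)p(u',v')=p(u,v')p(u',v)e^{-(u'-u)(v'-v)}$, and the marginal densities of $\mu$ are at most $1$. Hence, for all $U,V$ and $t\ge1$,
\begin{equation}\label{eq:cross}
\mu_-(U,V)\,\mu_+(U+t,V+t)\le\iint_{u\le U,\ u'>U+t}e^{-t(u'-u)}\,d\nu(u)\,d\nu(u')\ll e^{-t^2}.
\end{equation}

Now let $V$ be a grid point with $|V-K/2|\le1$, and let $U=K-V$. Then
\[
X(V)=\int_0^\infty\big(\mu_-(U-y,V)+\mu_+(U+y,V)\big)\,dy.
\]
For $3\le y\le U$ take $t=(y-1)/2$. Then $\mu_+(U-y+t,V+t)\ge1$ by \eqref{eq:balance}, so $\mu_-(U-y,V)\ll e^{-t^2}$ by \eqref{eq:cross}. For $y>U$ this term vanishes. For $6\le y\le K-6$ take $t=(y-4)/2$. Then $\mu_-(U+y-t,V-t)\ge1$ by \eqref{eq:balance} and Lemma~\ref{lem:first}(ii), so $\mu_+(U+y,V)\ll e^{-t^2}$. For $y>K-6$, Lemma~\ref{lem:first}(iii) with $u$ and $v$ interchanged gives $\mu_+(U+y,V)\ll e^{-(U+y-K)}$. On $0\le y\le6$ both terms vary by $O(1)$, so they are bounded there.

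Thus $X(V)\ll1$, and $\Lambda(V)=\frac12(K-V)^2+O(1)$ by Lemma~\ref{lem:first}(iv). By \eqref{eq:p} and \eqref{eq:square}, $p(u,v)\gg e^{(L^2-K^2)/2}$ when $u$ and $v$ are within $1$ of $K/2$. Since $\int p(u,v)\,d\nu(v)\le1$, the factor is bounded.
\end{proof}

\subsection{The spectral gap}

\begin{lemma}\label{lem:gap}
We have $\|P\|\le1-cL^{-2}$ and $\|(I+P)^{-1}\|_\infty\ll L^4$.
\end{lemma}

\begin{proof}
Put $p_{i0}:=x_i$, so that $(p_{ij})_{j\ge0}$ is a probability distribution for each $i\ge1$. Let $\phi\in\ell^2(\N)$ be real, and put $\phi_0:=0$ and $\psi:=P\phi$. Then $\psi_i$ is the mean of $\phi$ under the $i$-th distribution. Let $V_i$ be its variance. The column sums of $P$ are at most $1$, so $\sum_iV_i\le\|\phi\|^2-\|\psi\|^2$.

The numbers $d_i:=\Lambda(i\delta)-\Lambda((i+1)\delta)$ decrease to $0$, and $d_1\ll1$ by Lemma~\ref{lem:first}(iii) and $e^{\Lambda(\delta)}\ll1/\rho$. By \eqref{eq:scaling},
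\[
\sum_{j\ge0}\frac{(p_{i+1,j}-p_{ij})^2}{p_{ij}}=\frac{x_{i+1}^2}{x_ix_{i+2}}-1=e^{d_i-d_{i+1}}-1\ll d_i-d_{i+1}.
\]
The Cauchy--Schwarz inequality gives $(\psi_i-\psi_{i+1})^2\ll(d_i-d_{i+1})V_i$. As $\psi_i\to0$, a second application gives $\psi_i^2\ll d_i\sum_lV_l$. Since $\sum_id_i=\Lambda(\delta)\ll L^2$, we obtain $\|\psi\|^2\ll L^2(\|\phi\|^2-\|\psi\|^2)$. This is the first claim.

The matrix $P$ maps $\ell^\infty$ to $\ell^2$ with norm at most $(\sum_i(1-x_i))^{1/2}=(K/\delta)^{1/2}$. Therefore
\[
\|P^{k+1}\|_\infty\le\min\big\{1,\ (K/\delta)^{1/2}(1-cL^{-2})^k\big\},\qquad k\ge0.
\]
The sum over $k$ is $O(L^4)$, and the Neumann series gives the second claim.
\end{proof}

\subsection{A determinantal approximation}
Let $B=(b_{ij})_{i,j\ge1}$ be a complex matrix with $b_{ij}=b_{ji}$, $\sum|b_{ij}|<\infty$ and $\|B\|<1$. Put $b_i:=\sum_jb_{ij}$ and $\beta:=\sum_ib_i$, and define
\[
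Z(B):=\sum_M\prod_{(i,j)\in M}b_{ij}\prod_{i\notin M_1}(1-b_i)\prod_{j\notin M_2}(1-b_j),\qquad D(B):=\sum_{k\ge1}\frac{\operatorname{tr}B^{2k}}{2k},
\]
where $M_1$ and $M_2$ are the two projections of the matching $M$. Thus $e^{D(B)}=\det(I-B^2)^{-1/2}$.

\begin{lemma}\label{lem:det}
Suppose that $\|B\|\le1-\gamma$ with $0<\gamma\le\frac12$, that $\|B\|_{\rm tr}\le S$, and that every row of $B$ has $\ell^2$-norm at most $\eta$. Then $D(B)\ll S\log\gamma^{-1}$, and
\[
e^\beta Z(B)-e^{D(B)}\ll S\gamma^{-2S-2}\eta^{1/2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $|\operatorname{tr}B^{2k}|\le S(1-\gamma)^{2k-1}$. For the second we may assume that $B$ is finite. Indeed, the principal truncations of $B$ satisfy the same hypotheses, and their values of $\beta$, $Z$ and $D$ converge to those of $B$ by dominated convergence.

Let $B=U\Sigma V^*$ be a singular value decomposition, with singular values $\sigma_l$. Let $G$ be a vector of independent standard complex Gaussian variables, $\E|G_l|^2=1$. Put $z:=U\Sigma^{1/2}G$ and $z':=\overline V\Sigma^{1/2}\overline G$. Then $\E z_iz_j'=b_{ij}$ and $\E z_iz_j=\E z_i'z_j'=0$. By Wick's formula,
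\[
Z(B)=\E\prod_i(1-b_i+z_i)(1-b_i+z_i')=e^{-2\beta}\,\E\,e^{Y}\prod_ih(z_i-b_i)\,h(z_i'-b_i),
\]
where $h(\zeta):=(1+\zeta)e^{-\zeta}$ and $Y:=\sum_i(z_i+z_i')$.

For centred jointly Gaussian $Y$ and $W$ we have $\E\,e^Y\Phi(W)=e^{\E Y^2/2}\,\E\,\Phi(W+\E[WY])$ whenever $\Phi$ is a polynomial times the exponential of a linear form. (This is immediate for exponentials, and follows in general by differentiation.) Here $\E Y^2=2\beta$ and $\E z_iY=\E z_i'Y=b_i$. Hence
\begin{equation}\label{eq:Zh}
e^\beta Z(B)=\E\prod_ih(z_i)h(z_i').
\end{equation}

We compare $h(\zeta)$ with $e^{-\zeta^2/2}$. Since $|h(\zeta)|^2=(1+2\Re\zeta+|\zeta|^2)e^{-2\Re\zeta}\le e^{|\zeta|^2}$, both functions have modulus at most $e^{|\zeta|^2/2}$. By Taylor's formula their difference is $O(|\zeta|^3e^{|\zeta|^2/2})$ on all of $\mathbb C$. We replace the factors in \eqref{eq:Zh} one at a time. As $|z|^2=|z'|^2=\sum\sigma_l|G_l|^2$, the total error is
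\[
\ll\E\Big[e^{\sum_l\sigma_l|G_l|^2}\sum_i\big(|z_i|^3+|z_i'|^3\big)\Big].
\]
The exponential weight has expectation $\prod(1-\sigma_l)^{-1}\le\gamma^{-2S}$. After normalization, it multiplies the variance of $G_l$ by $(1-\sigma_l)^{-1}\le\gamma^{-1}$. So $z_i$ becomes a Gaussian variable of variance at most $\gamma^{-1}(U\Sigma U^*)_{ii}$. The numbers $(U\Sigma U^*)_{ii}$ have sum at most $S$, and each is at most $(BB^*)_{ii}^{1/2}\le\eta$. The same applies to $z'$. The error is therefore $O(\gamma^{-2S-3/2}S\eta^{1/2})$.

It remains to compute the main term. If $A,A'$ are independent standard real Gaussian vectors, independent of $G$, then
\[
\E\,e^{-\frac12\sum(z_i^2+z_i'^2)}=\E\,e^{\ii A^Tz+\ii A'^Tz'}=\E\,e^{-A^TBA'}=\E\,e^{\frac12A^TB^2A}=e^{D(B)}.
\]
All these integrals converge absolutely, because $\|B\|<1$.
\end{proof}

\subsection{Analytic continuation}
Fix $\rho$, $s$ and a set $Q\subset\N$, and put
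\[
F^Q(\tau,z):=\sum_Me^{s|M|+z|M\cap Q^2|-\tau N(M)},\qquad\theta:=L^{-20}.
\]

\begin{proposition}\label{prop:gf}
On the polydisc $|\tau-\rho|<\theta\rho$, $|z|<\theta$ there are holomorphic functions $\Psi^Q\ll\delta^{-1}L^3$ and $D^Q\ll L\log L$ such that
\[
F^Q(\tau,z)=e^{\Psi^Q(\tau,z)+D^Q(\tau,z)}\big(1+O(\rho^{1/10})\big).
\]
At the point $(\rho,0)$ we have
\begin{equation}\label{eq:envelope}
\partial_\tau\Psi^Q=-\sum_{i,j}ij\,p_{ij},\qquad\partial_z\Psi^Q=\sum_{i,j\in Q}p_{ij}.
\end{equation}
For real $\tau$ and $z$, $\Psi^\N(\tau,z)=\Psi(\tau,s+z)$ and $D^\N(\tau,z)=D(\tau,s+z)$.
\end{proposition}

\begin{proof}
\emph{The scaling equations with complex weights.} Let $p'_{ij}:=p_{ij}\exp(z\one_{i,j\in Q}-(\tau-\rho)ij)$. If $uv\le10L^2$, then $p'_{ij}=p_{ij}(1+O(L^{-18}))$. We always have $p_{ij}+|p'_{ij}|\ll e^{-uv/2}$, and
\begin{equation}\label{eq:far}
\sum_{uv>10L^2}e^{-uv/2}\le e^{-4L^2}\sum_{i,j}e^{-\rho ij/10}\ll\rho^2.
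\end{equation}
So $\sum_j|p'_{ij}-p_{ij}|\ll L^{-18}$ for each $i$. We look for $\xi\in\ell^\infty$ such that
\[
\tilde x_i:=x_ie^{\xi_i},\qquad\tilde p_{ij}:=p'_{ij}e^{\xi_i+\xi_j}\qquad\text{satisfy}\qquad\tilde x_i+\sum_j\tilde p_{ij}=1.
\]
By \eqref{eq:scaling}, this system is $\xi=-(I+P)^{-1}T(\xi)$, where
\[
T(\xi)_i:=x_i(e^{\xi_i}-1-\xi_i)+\sum_jp_{ij}(e^{\xi_i+\xi_j}-1-\xi_i-\xi_j)+\sum_j(p'_{ij}-p_{ij})e^{\xi_i+\xi_j}.
\]
On the ball $\sup_i|\xi_i|\le L^{-10}$, the map $T$ is $O(L^{-18})$ and has Lipschitz constant $O(L^{-10})$. By Lemma~\ref{lem:gap}, $-(I+P)^{-1}T$ is a contraction of this ball. Its fixed point is the uniform limit of the iterates of $0$. So it is holomorphic in $(\tau,z)$, and real when $\tau$ and $z$ are real.

\emph{Norms of $\tilde P=(\tilde p_{ij})$.} The symmetric matrix $\tilde P-P$ has absolute row sums $O(L^{-10})$. By Schur's test and Lemma~\ref{lem:gap}, $\|\tilde P\|\le1-cL^{-2}$. By Lemma~\ref{lem:gauss} and \eqref{eq:far}, the entries of $\tilde P$ are $O(\delta)$, so its rows have $\ell^2$-norm $O(\delta^{1/2})$.

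We claim that $\|\tilde P\|_{\rm tr}\ll L$. Consider the block of $\tilde P$ given by a rectangle of area at most $1$ in the $(u,v)$-plane, with a corner $(u_0,v_0)$. Split it into at most four blocks, according to whether $i\in Q$ and whether $j\in Q$. In each of them the entries have the form
\[
\phi_i\psi_j\exp\big(-(\tau/\rho)(u-u_0)(v-v_0)\big),
\]
where the exponent has modulus at most $2$. Expanding the exponential writes the block as a series of rank one matrices. So its trace norm is at most $e^2\|\phi\|\|\psi\|$, which is at most $e^4$ times its Hilbert--Schmidt norm.

We cut $(0,K+5]^2$ along the integer lines. By Lemma~\ref{lem:gauss}, the Hilbert--Schmidt norms of these blocks have sum $O(L)$. We cut the region $v>K+5$ into the rectangles
\[
l2^{-k}<u\le(l+1)2^{-k},\qquad2^k<v-K-4\le2^{k+1},\qquad k,l\ge0.
\]
In this region $\theta v\le(v-K-4)/2$, so $|\tilde p_{ij}|\ll\delta ue^{-u(v-K-4)/2}$ by Lemma~\ref{lem:first}(iii). Such a rectangle contains $O((l+1)\delta^{-2})$ grid points. Its block therefore has Hilbert--Schmidt norm $O((l+1)^{3/2}e^{-l/2}2^{-k})$, and these bounds have a finite sum. The remaining region is treated by symmetry, and the claim follows.

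\emph{Conclusion.} Put $D^Q:=D(\tilde P)$ and
\[
\Psi^Q:=\sum_{i,j}\tilde p_{ij}+2\sum_i(\tilde x_i-1-\log\tilde x_i)=-\sum_{i,j}\tilde p_{ij}-2\sum_i\log\tilde x_i,
\]
with the principal logarithm. We have $\sum|\tilde p_{ij}|\ll L/\delta$ and $|\log\tilde x_i|\ll L^2|1-\tilde x_i|$, so $\Psi^Q\ll L^3/\delta$. The series converge uniformly, since $\tilde p_{ij}\ll e^{-\rho ij/2}$.

By the definition of $Z$, we have $Z(\tilde P)=F^Q(\tau,z)\prod_i\tilde x_i^2$. Lemma~\ref{lem:det} now gives $D^Q\ll L\log L$ and
\[
F^Qe^{-\Psi^Q-D^Q}-1\ll e^{O(L\log L)}\delta^{1/4}\ll\rho^{1/10},
\]
because $\log\rho^{-1}\sim L^2$. The first expression for $\Psi^Q$ is stationary in each $\xi_i$, so termwise differentiation gives \eqref{eq:envelope}. The last assertion follows from the uniqueness in Lemma~\ref{lem:scaling}.
\end{proof}

In particular, $\Psi$ and $D$ are real analytic for small $\rho$. On the polydisc with half the radii, Cauchy's estimates give
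\begin{equation}\label{eq:Cauchy}
\rho^a\partial_\tau^a\partial_z^b\Psi^Q\ll\delta^{-1}L^{3+20(a+b)},\qquad\rho^a\partial_\tau^a\partial_z^bD^Q\ll L^{2+20(a+b)},\qquad a+b\le3.
\end{equation}

\section{Analysis of contributions}\label{sec:contributions}

We first determine $K$, which gives the dominant term of $\Psi$ and its derivatives. We then estimate Cauchy's integral for $f_s(n)$.

\subsection{The total mass}
Let $J:=[1,K-1]$. In this subsection, double integrals are taken over $J^2$ with respect to $\nu\otimes\nu$. Put
\[
g(u,v):=\frac{e^{-r^2/2}}{\sqrt{2\pi}},\qquad a(y):=\frac{(K-y)^2+1}2-\Lambda(y).
\]
On $J$ the functions $a$ and $a'$ are $O(L^2)$, and so is the total variation of $a'$. By \eqref{eq:p} and \eqref{eq:square},
\begin{equation}\label{eq:ell}
\ell(u,v):=\log\frac{p(u,v)}{g(u,v)}=a(u)+a(v)+\frac{L^2-K^2}2.
\end{equation}
We shall show that $\ell$ and $a$ are small near the middle of $J$.

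\begin{lemma}\label{lem:identities}
Let $u,V\in J$ be grid points, let $U=K-V$, and let $y\in J$. Then
\begin{align}
\int_J(p-g)\,d\nu(v)&\ll\varepsilon(u),\label{eq:a}\\
\int_Jr\,(p-g)\,d\nu(v)&=a'(u)+O(\varepsilon(u)),\label{eq:b}\\
\iint(\one_{u>y}-\one_{K-v>y})(p-g)&\ll\varepsilon(y),\label{eq:c}\\
\iint(u-U)(\one_{v>V}-\one_{u\le U})(p-g)&=-a(V)+O(L\varepsilon(V)).\label{eq:d}
\end{align}
\end{lemma}

\begin{proof}
Let $\Omega_y:=\{(u,v):(u-y)(v-K+y)\ge0\}$. Summing the bounds of Lemma~\ref{lem:gauss}, we get
\[
\int_{v\notin J}(1+|r|)\,p(u,v)\,d\nu(v)\ll\varepsilon(u),\qquad\int_{\Omega_y\setminus J^2}(1+|r|)\,d\mu\ll\varepsilon(y).
\]
The same bounds hold for $g$, with Lebesgue measure on $\R$ and $\R^2$. The test function in \eqref{eq:c} vanishes outside $\Omega_y$. The one in \eqref{eq:d} vanishes outside $\Omega_U$ and is at most $|r|$. So, within the stated errors, we may integrate $p$ over the whole grid. We may also integrate $g$ over the whole line or plane with Lebesgue measure, since the Riemann sums over $J$ and $J^2$ have error $O(\delta L^2)=O(e^{-K/2})$.

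For $p$ the four integrals then become
\[
1-e^{-\Lambda(u)},\qquad a'(u)+(K-u)e^{-\Lambda(u)},\qquad K-H(y)-H(K-y)+O(\delta),\qquad X(V).
\]
For $g$ they become $1$, $0$, $0$ and $\frac12$; in the last two, integration over $u$ with $r$ fixed gives $r$ and $r^2/2$. The result now follows from Lemma~\ref{lem:first}.
\end{proof}

\begin{proposition}\label{prop:K}
We have $K=L+O(e^{-cL})$.
\end{proposition}

\begin{proof}
Let $0<\eta\le\frac12$ be a constant to be chosen; until then, implied constants do not depend on $\eta$. Put
\[
\chi(y):=e^{-\eta|y-K/2|},\qquad\omega:=(p-g)\ell\ge0,\qquad E:=\iint\chi(v)\,\omega,\qquad R:=L^4e^{-\eta K/2}.
\]
The integral of $\chi\varepsilon$ over $J$ is $O(e^{-\eta K/2})$, both for $\nu$ and for Lebesgue measure. By the mean value theorem and Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:pg}
(p-g)^2\le\max(p,g)\,\omega\ll g\,\omega\qquad\text{on }J^2.
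\end{equation}
So \eqref{eq:b} and the Cauchy--Schwarz inequality give $a'(u)^2\ll\int_J\omega\,d\nu(v)+\varepsilon(u)^2$ at grid points. We multiply by $\chi(u)$ and sum, using the symmetry of $\omega$. Since $\chi a'^2$ has size and total variation $O(L^4)$, the sum may be replaced by an integral, and we obtain
\begin{equation}\label{eq:aprime}
\int_J\chi(y)a'(y)^2\,dy\ll E+R.
\end{equation}

Put $v^*:=K-v$, so that $u-v^*=r$ and $\chi(v^*)=\chi(v)$. By \eqref{eq:ell},
\[
\chi(v)\ell=\chi(v)\Big(a(v^*)+a(v)+\frac{L^2-K^2}2\Big)+\int_{v^*}^u\chi(y)a'(y)\,dy+\int_{v^*}^u\big(\chi(v^*)-\chi(y)\big)a'(y)\,dy.
\]
We multiply by $p-g$ and integrate, so that the left side gives $E$. The first term on the right depends only on $v$. It contributes $O(R)$, by \eqref{eq:a} with $u$ and $v$ interchanged. The second term equals $\int_J\chi(y)a'(y)(\one_{u>y}-\one_{v^*>y})\,dy$. It contributes $O(R)$ by \eqref{eq:c}.

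In the third term, $|\chi(v^*)-\chi(y)|\le\eta|r|e^{|r|}\sqrt{\chi(v)\chi(y)}$. Write $[v^*,u]$ for the segment between $v^*$ and $u$. By \eqref{eq:pg} and two applications of the Cauchy--Schwarz inequality, the contribution of this term is
\[
\ll\eta E^{1/2}\Big(\iint g\,|r|^3e^{2|r|}\int_{[v^*,u]}\chi(y)a'(y)^2\,dy\Big)^{1/2}.
\]
For fixed $y$, the integral of $g|r|^3e^{2|r|}$ over the pairs with $y\in[v^*,u]$ is $O(1)$. So by \eqref{eq:aprime} the contribution is $O(\eta(E+R))$. Altogether $E\ll R+\eta(E+R)$. We now fix $\eta$ so small that this gives $E\ll R$.

Let $V$ be a grid point with $|V-K/2|\le1$. On the support of the test function in \eqref{eq:d} we have $|u-U|\le|r|$ and $|v-V|\le|r|$, and hence $\chi(v)^{-1}\ll e^{|r|}$. So \eqref{eq:d} and \eqref{eq:pg} give
\[
a(V)\ll Le^{-K/2}+E^{1/2}\Big(\iint_{|v-V|\le|r|}g\,r^2e^{|r|}\Big)^{1/2}\ll R^{1/2}.
\]
On the square where $u$ and $v$ are within $1$ of $K/2$ we have $\chi(v)\gg1$ and $\omega=g\ell(e^\ell-1)\gg\min(\ell^2,|\ell|)$. Since $E\ll R$, some grid point of this square has $\ell\ll R^{1/2}$. At this point \eqref{eq:ell} gives $L^2-K^2\ll R^{1/2}\ll e^{-cL}$.
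\end{proof}

\subsection{Derivatives of $\Psi$}

\begin{proof}[Proof of Theorem~\ref{thm:dominant}]
By \eqref{eq:envelope} we have $\delta\Psi_s=K$ and $-\rho\Psi_\rho=\sum_ii\delta|\Lambda'(i\delta)|$. Let $d_i$ be as in the proof of Lemma~\ref{lem:gap}, so that $\sum_iid_i=\sum_i\Lambda(i\delta)$. By convexity, $\delta|\Lambda'(i\delta)|$ is at least $d_i$, and for $i\ge2$ it is at most $d_{i-1}$. Moreover $\delta|\Lambda'(\delta)|=\sum_j\rho jp_{1j}\ll1$, because $x_1\ll\rho$ by Lemma~\ref{lem:first}(iii). With \eqref{eq:Psi-value} this gives
\[
-\rho\Psi_\rho=\sum_i\Lambda(i\delta)+O(L^2)=\frac12\Big(\Psi+\frac K\delta\Big)+O(L^2).
\]
Hence $\rho\,\partial_\rho(\delta\Psi)=-K/2+O(\delta L^2)$. On the other hand, $\rho\,\partial_\rho(L^3/3)=-L/2$ and $\partial_s(L^3/3)=L$. By Proposition~\ref{prop:K}, the derivatives of $\delta\Psi-L^3/3$ with respect to $\log\rho$ and $s$ are both $O(e^{-cL})$.

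The first of these bounds is integrable as $\log\rho\to-\infty$. So $\delta\Psi-L^3/3$ tends to a limit $\kappa$, with error $O(e^{-cL})$. By the second bound, $\kappa$ does not depend on $s$. This is the case $a=b=0$.

By \eqref{eq:Cauchy}, $\rho^a\partial_\rho^a\partial_s^b(\Psi-\Psi^*)\ll\delta^{-1}L^{63}$ for $a+b\le3$. We compare the derivatives of order $1$ and $2$ with difference quotients, with steps $\rho e^{-cL/3}$ in $\rho$ and $\pm e^{-cL/3}$ in $s$. This gives the remaining cases, with a smaller $c$.
\end{proof}

Differentiating $\Psi^*$, we obtain the following values, each up to an error $O(e^{-cL})$:
\begin{equation}\label{eq:derivatives}
\begin{gathered}
-\delta^3\Psi_\rho=\frac{L^3+3L+3\kappa}6,\qquad\delta^5\Psi_{\rho\rho}=\frac{L^3+4L+3\kappa+L^{-1}}4,\\
\delta\Psi_s=L,\qquad-\delta^3\Psi_{\rho s}=\frac{L+L^{-1}}2,\qquad\delta\Psi_{ss}=L^{-1}.
\end{gathered}
\end{equation}
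So for large $n$ the equation $\Psi_\rho+n=0$ has a solution $\rho$ that tends to $0$. By strict convexity it is the unique minimum point of $n\rho+\Psi$. At this point, uniformly in $s$,
\begin{equation}\label{eq:size}
\delta\sim\frac Lm,\qquad L^2\sim2\log m,\qquad\rho\sim\frac{2\log m}{m^2},\qquad\Psi_{\rho\rho}\sim\frac{m^5}{8\log m}.
\end{equation}

\subsection{The minor arcs}

\begin{lemma}\label{lem:minor}
For $\rho^{6/5}\le|t|\le\pi$ we have $|F(\rho+\ii t,s)|\ll F(\rho,s)\exp(-c\rho^{-1/10})$.
\end{lemma}

\begin{proof}
Choose a random matching $M$ with probability $e^{s|M|-\rho N(M)}/F(\rho,s)$. We have to bound $|\E e^{-\ii tN(M)}|$.

We first find an interval that $M$ matches mostly with itself. Let $Q:=\{i:|i\delta-K/2|\le T\}$, where $T$ is a constant. By Lemmas~\ref{lem:first}(ii) and~\ref{lem:gauss}, for small $\rho$ we have $\delta\sum_{i,j\in Q}p_{ij}\ge2T-O(1)$, with an implied constant independent of $T$. Fix $T$ so that $\sum_{i,j\in Q}p_{ij}\ge0.95|Q|$. Then $|Q|\asymp1/\delta$. For $z=-L^{-50}$, Proposition~\ref{prop:gf} and \eqref{eq:Cauchy} give
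\[
\log\E\,e^{z|M\cap Q^2|}=z\sum_{i,j\in Q}p_{ij}+O\big(z^2\delta^{-1}L^{43}+L\log L\big).
\]
By Markov's inequality, $|M\cap Q^2|\ge0.9|Q|$ except with probability $O(\exp(-\delta^{-1/2}))$.

We condition on $M\setminus Q^2$ and on the two projections $\mathcal R,\mathcal C\subset Q$ of $M\cap Q^2$, and we may assume that $|\mathcal R|=|\mathcal C|\ge0.9|Q|$. Then $M\cap Q^2$ is the graph of a random bijection $\varphi:\mathcal R\to\mathcal C$, with probability proportional to $\exp(-\rho\sum i\varphi(i))$. Exchanging the values $\varphi(i)=j$ and $\varphi(i')=j'$ changes $N(M)$ by $\pm(i-i')(j-j')$. So it changes the probability by a factor between $e^{-4T^2}$ and $e^{4T^2}$.

Put $k:=\lfloor|Q|/10\rfloor$, $h:=\min(k,\lfloor\pi/|t|\rfloor)$ and $h':=\min(k,\lfloor\pi/(|t|h)\rfloor)$. Then $|t|hh'\le\pi$, and either $|t|hh'\ge\pi/2$ or $h=h'=k$. Hence
\[
\beta:=\tfrac12\sin(|t|hh'/2)\gg\min(1,|t|/\rho)\ge\rho^{1/5}.
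\]
The set $\mathcal R$ contains at least $0.7|Q|$ pairs $\{i,i+h\}$, and each of them meets at most two others. So we can choose $k$ disjoint pairs $\{i_l,i_l+h\}\subset\mathcal R$. Call the index $l$ \emph{good} if
\[
\big|\sin\big(th(\varphi(i_l+h)-\varphi(i_l))/2\big)\big|\ge\beta.
\]

We reveal $\varphi(i_1),\varphi(i_1+h),\varphi(i_2),\dots$ in this order. Just before $\varphi(i_l+h)$ is revealed, the set $\mathcal C'$ of unused values has at least $0.7|Q|$ elements. So it contains at least $0.3|Q|$ pairs $\{j,j+h'\}$. Since $|\sin(y-y')|\le|\sin y|+|\sin y'|$, at least one value in each such pair makes $l$ good. Thus at least $0.15|Q|$ values make $l$ good. By the exchange bound above, any two values in $\mathcal C'$ have comparable conditional probabilities. So $l$ is good with conditional probability at least $c$.

Finally, condition on the unordered pairs $\{\varphi(i_l),\varphi(i_l+h)\}$ and on all other values of $\varphi$. These data determine which $l$ are good. The orders within the $k$ pairs are then independent, and each order has probability at least $c$. So each good $l$ contributes a factor of modulus at most $1-c\beta^2$ to the conditional expectation of $e^{-\ii tN(M)}$, and the other factors have modulus at most $1$. By the previous paragraph,
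\[
\E\prod_{l\text{ good}}(1-c\beta^2)\le(1-c^2\beta^2)^k\le\exp(-c^2\beta^2k).
\]
Since $\beta^2k\gg\rho^{2/5-1/2}=\rho^{-1/10}$, the lemma follows.
\end{proof}

\subsection{The major arc}
Let now $\rho$ solve $\Psi_\rho+n=0$, and put $\sigma^2:=\Psi_{\rho\rho}(\rho,s)$.

\begin{lemma}\label{lem:major}
Uniformly for $|t|\le\rho^{6/5}$,
\[
F(\rho+\ii t,s)\,e^{\ii tn}=e^{\Psi(\rho,s)+D(\rho,s)}\,e^{-\sigma^2t^2/2}\big(1+O(\rho^{1/11})\big).
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:gf} with $Q=\N$, $z=0$ and $\tau=\rho+\ii t$, and expand $\Psi^\N$ to second order in $t$. The linear term is $-\ii tn$. By \eqref{eq:Cauchy}, the remainder is $O(|t|^3\rho^{-7/2}L^{63})=O(\rho^{1/10}L^{63})$, and $D^\N$ changes by $O(\rho^{1/5}L^{22})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:saddle}}
By Cauchy's formula,
\begin{equation}\label{eq:integral}
f_s(n)=\frac{e^{n\rho}}{2\pi}\int_{-\pi}^\pi F(\rho+\ii t,s)\,e^{\ii tn}\,dt.
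\end{equation}
By \eqref{eq:derivatives}, $\sigma^2\rho^{12/5}\gg\rho^{-1/10}$. So Lemma~\ref{lem:major} shows that the integral over $|t|\le\rho^{6/5}$ is $e^{\Psi+D}\sqrt{2\pi}\,\sigma^{-1}(1+O(\rho^{1/11}))$. By Lemma~\ref{lem:minor}, the rest of the integral is $O(e^{\Psi+D}\exp(-c\rho^{-1/10}))$. This is negligible, since $\sigma\ll\rho^{-2}$. \qed

\section{Proofs of the results}\label{sec:proofs}

In this section $s=0$.

\subsection{Proof of Theorem~\ref{thm:main}}
Part (i) follows from Theorem~\ref{thm:saddle} and \eqref{eq:size}, since $\rho^{1/11}\ll n^{-1/17}$.

The limit in (ii) exists by Theorem~\ref{thm:dominant}. Put $\rho_*:=2\pi e^{-2-w^2}$, so that $L=w$ at $\rho=\rho_*$. Equation \eqref{eq:Lambert} says that
\begin{equation}\label{eq:star}
m^3=6n=\rho_*^{-3/2}(w^3+3w+3\kappa).
\end{equation}
This means that $\rho_*$ is a critical point of $n\rho+\Psi^*$. The function $\Psi^*$ is convex on a fixed interval $(0,\rho_0]$, which contains $\rho_*$ and $\rho_n$ for large $n$. So $\rho_*$ minimizes $n\rho+\Psi^*$ on this interval, while $\rho_n$ minimizes $n\rho+\Psi$. Therefore
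\[
(\Psi-\Psi^*)(\rho_n)\le\big(n\rho_n+\Psi(\rho_n)\big)-\big(n\rho_*+\Psi^*(\rho_*)\big)\le(\Psi-\Psi^*)(\rho_*).
\]
At both points $\delta^{-1}\le m$ and $L^2\sim2\log m$. By Theorem~\ref{thm:dominant}, both ends are $O(me^{-c\sqrt{\log n}})$. The logarithm of the denominator in \eqref{eq:main} is $O(\log n)$, by \eqref{eq:size} and Proposition~\ref{prop:gf}. Finally, by \eqref{eq:star},
\[
n\rho_*+\Psi^*(\rho_*)=\rho_*^{-1/2}\,\frac{w^3+w+3\kappa}2,\qquad\rho_*^{-1/2}=\frac m{(w^3+3w+3\kappa)^{1/3}}.
\]
This proves \eqref{eq:explicit}. \qed

\subsection{Proof of Corollary~\ref{cor:log}}
The right side of \eqref{eq:explicit} is $w^2/2+\kappa/w+O(w^{-2})$. Taking logarithms in \eqref{eq:Lambert} gives
\[
\frac{w^2}2=\log m+\frac12\log2\pi-1-\log w+O(w^{-2}).
\]
Hence $w^2=2\log m+O(\log\log m)$. Substituting this into $\log w$ and $\kappa/w$ gives the result. \qed

\section{Applications}\label{sec:applications}

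\subsection{The number of distinct parts}

\begin{theorem}
Let $Y_n$ be the number of distinct parts of a uniformly random Wilf partition of $n$. Let $k_n:=\sum_i(1-x_i)$, where $x$ solves the scaling equations at $\rho=\rho_n$, $s=0$. Then
\[
k_n=m-(1+o(1))\frac m{2\log m},
\]
and $(Y_n-k_n)\sqrt{2/m}\,\log m$ converges to the standard normal law, in distribution and with all moments.
\end{theorem}

\begin{proof}
Let $\rho(s)$ be the minimum point of $n\rho+\Psi(\rho,s)$, and let $\Phi(s)$ be the minimum value. Then $\Phi'(0)=\Psi_s=k_n$. By \eqref{eq:derivatives}, $\delta k_n=L+O(e^{-cL})$ and $\delta^3m^3=L^3+3L+O(1)$. So $k_n=m(1-L^{-2}+O(L^{-3}))$, which gives the first claim.

By \eqref{eq:derivatives} and \eqref{eq:size}, uniformly for $|s|\le1$, we have $\rho'(s)=-\Psi_{\rho s}/\Psi_{\rho\rho}\ll\rho$ and
\[
\Phi''(s)=\Psi_{ss}-\frac{\Psi_{\rho s}^2}{\Psi_{\rho\rho}}=\frac1\delta\Big(\frac{2+3\kappa L^{-1}}{L^3+4L+3\kappa+L^{-1}}+O(e^{-cL})\Big)\sim\frac{2m}{L^4}\sim\frac m{2\log^2m}.
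\]
Fix $y\in\R$, and take $s=y\sqrt{2/m}\,\log m$. By \eqref{eq:Cauchy}, $D(\rho(s),s)-D(\rho(0),0)\ll|s|L^{22}=o(1)$. By \eqref{eq:size}, the two values of $\Psi_{\rho\rho}$ are asymptotically equal. So Theorem~\ref{thm:saddle} gives
\[
\E\,e^{s(Y_n-k_n)}=e^{-sk_n}\frac{f_s(n)}{f(n)}\sim e^{\Phi(s)-\Phi(0)-s\Phi'(0)}\longrightarrow e^{y^2/2}.
\]
Convergence of the moment generating functions on $\R$ implies convergence in distribution and of all moments.
\end{proof}

\subsection{Monotonicity and log-concavity}

\begin{theorem}
As $n\to\infty$,
\[
\log\frac{f(n+1)}{f(n)}\sim\frac{2\log m}{m^2},\qquad\log\frac{f(n)^2}{f(n-1)f(n+1)}\sim\frac{8\log m}{m^5}.
\]
In particular, $f(n)$ is strictly increasing and strictly log-concave for large $n$.
\end{theorem}

\begin{proof}
Let $\rho=\rho_n$ and $s=0$. For real $y$ define the real-valued function
\[
\phi(y):=\frac{e^{-\Psi-D}}{2\pi}\int_{-\pi}^\pi F(\rho+\ii t,0)\,e^{\ii ty}\,dt.
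\]
As in \eqref{eq:integral}, $f(y)=e^{\rho y+\Psi+D}\phi(y)$ for every integer $y\ge0$. By Lemmas~\ref{lem:minor} and~\ref{lem:major}, uniformly for $|y-n|\le1$,
\[
\phi^{(l)}(y)=\frac1{2\pi}\int_\R(\ii t)^le^{-\sigma^2t^2/2}\,dt+o(\sigma^{-l-1}),\qquad l=0,1,2.
\]
So on this interval $\phi>0$, $(\log\phi)'=o(\sigma^{-1})=o(\rho)$ and $(\log\phi)''\sim-\sigma^{-2}$. The two logarithms in the statement are therefore asymptotic to $\rho$ and $\sigma^{-2}$, and \eqref{eq:size} completes the proof.
\end{proof}

\section{Some further remarks}

\subsection{}
We do not know a closed form for $\kappa$. It is defined as a limit of values of the convex problem \eqref{eq:Psi-intro}.

\subsection{}
The asymptotic formula \eqref{eq:main} uses the exact function $\Psi$. The error in Theorem~\ref{thm:dominant} is too large to allow replacing $\Psi$ by $\Psi^*$ there, and we expect that such a replacement is impossible. Formally, perturbations of the Gaussian kernel $g$ have frequencies $\xi$ with $e^{-\xi^2}=1$, and the smallest nonzero ones are $\xi=\sqrt\pi(\pm1\pm\ii)$. This suggests an oscillating term of size $\delta^{-1}e^{-\sqrt\pi L}$ in $\Psi$, comparable in its role to the complex poles in \cite{OY}. We have not proved this.

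\subsection{}
The Wilf partitions counted in \cite{Wagner} correspond to symmetric matchings. An asymptotic formula for their number would need a version of Lemma~\ref{lem:det} for matchings in a complete graph with loops.

\subsection*{Note on AI tools}
This paper was written by an AI system. The proofs use no computer calculations.

\end{document}
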